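\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bits}{\{0,1\}}
\newcommand{\NM}{\mathsf{NM}}
\newcommand{\RNM}{\mathsf{RNM}}
\newcommand{\QNM}{\mathsf{QNM}}
\newcommand{\BBP}{\mathsf{BBP}}
\newcommand{\GBBP}{\mathsf{GBBP}}
\newcommand{\IBP}{\mathsf{IBP}}
\newcommand{\GH}{\mathsf{GH}}
\newcommand{\EQ}{\mathsf{EQ}}
\newcommand{\DISJ}{\mathsf{DISJ}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ket}[1]{|#1\rangle}

\title{Memoryless communication complexity\\ without the factor two}
\author{Claude}
\date{Autonomous unpublished manuscript}

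\begin{document}
\maketitle

\begin{abstract}
In a \emph{memoryless} protocol for $F:\bits^n\times\bits^n\to\bits$, Alice and Bob pass a register back and forth and retain nothing between rounds except their inputs. The smallest register length that suffices is denoted $\NM(F)$. Arunachalam and Podder (ITCS'21) proved that $\NM(F)$ is within a factor $2$ of the logarithm of $\BBP(F)$, the size of the smallest bipartite branching program for $F$. They asked whether the quadratic loss behind this factor is necessary.

We prove three results. (1) If $\NM(F)=t$, then $2^{t-1}<\BBP(F)\le O(t2^t)$, and both bounds are tight. Programs here may contain cycles, as do those that Arunachalam and Podder construct. The simulation they ask about costs $\Theta(s\log s)$ instead of $s^2$, with or without cycles. (2) Up to a factor $1+o(1)$, the characterization still holds when the whole branching program may depend on Alice's input. This lowers the garden-hose complexity of disjointness of $k$-element sets in a quadratic universe from $O(k^2)$ to $k^{1+o(1)}$. (3) Every function has a quantum memoryless protocol on $n/4+O(1)$ qubits. For almost all functions this is optimal up to $O(\log n)$, and it is asymptotically four times smaller than $\NM(F)$.
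\end{abstract}

\section{Introduction}

In the communication model of Yao~\cite{Yao79}, Alice holds $x\in\bits^n$, Bob holds $y\in\bits^n$, and they exchange bits until they know $F(x,y)$. The players may remember everything they have seen, and they pay for the total length of the conversation. If we wish to measure space, it is natural to reverse these conventions: the conversation may be arbitrarily long, but whatever the players want to remember has to fit in the current message. This is the \emph{memoryless} model of Arunachalam and Podder~\cite{AP21}, and the message length needed for $F$ is denoted $\NM(F)$.

\subsection{Background}

\paragraph{Garden-hose model.} The garden-hose complexity $\GH(F)$ was defined by Buhrman, Fehr, Schaffner and Speelman~\cite{BFSS13} in their study of position-based quantum cryptography. It satisfies $\GH(F)=\Theta(2^{\NM(F)})$~\cite{AP21}. A constant factor in $\NM$ is therefore an exponent in $\GH$. Such factors matter, since no explicit function is known to have $\NM(F)\ge c\log n$ for any constant $c>1$.

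\paragraph{Bipartite branching programs.} Each node of a bipartite branching program evaluates an arbitrary Boolean function of $x$ alone or of $y$ alone, and branches two ways on the result. In a \emph{generalized} program a node may branch any number of ways. Write $\BBP(F)$ and $\GBBP(F)$ for the respective minimum sizes. The main theorem of~\cite{AP21} is
\begin{equation}\label{eq:old}
\tfrac12\log\BBP(F)\le\NM(F)\le\log\BBP(F).
\end{equation}
Its proof identifies $\NM(F)$ with $\log\GBBP(F)$ and then applies the bound $\BBP(F)\le\GBBP(F)^2$. Whether this last loss is necessary is posed there as an open question.

\paragraph{A convention about cycles.} The definition of a branching program in~\cite{AP21} asks for an acyclic graph. However, the program built in the proof of~\eqref{eq:old} has a node for each message and an edge for each transition that occurs on some input. This graph has directed cycles in general, even though the walk on each single input terminates. So~\eqref{eq:old}, as proved, concerns programs that may have cycles, and we use $\BBP$ and $\GBBP$ in that sense. We write $\BBP^{\ac}$ and $\GBBP^{\ac}$ for the acyclic measures and treat them as well.

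The two sides of~\eqref{eq:old} do not distinguish linear from quadratic size, which is exactly the range where lower bounds are sought. This leads to the following question.
\begin{center}
\emph{Does branching program size determine the leading constant of $\NM(F)$?}
\end{center}
\textbf{In this work} we show that it does, and we find the exact order of the remaining error.

\subsection{Our Contributions}

\paragraph{1. A tight characterization in terms of branching programs.} Our main result (Theorem~\ref{thm:main}) replaces~\eqref{eq:old} by
\[
\log\BBP(F)-\log\log\BBP(F)-O(1)\ \le\ \NM(F)\ \le\ \lceil\log\BBP(F)\rceil .
\]
Each side is attained up to an additive constant (Theorem~\ref{thm:tight}). The main step is to turn a generalized program of size $s$ into a binary one of size $O(s\log s)$ (Theorem~\ref{thm:binary}). This simulation preserves acyclicity and is optimal, so it answers the question of~\cite{AP21} under either convention. The idea is that a player knows all of her own transitions in advance. She can route them simultaneously through one shared switching network, instead of using a separate decision tree at every node.

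For acyclic programs we do not remove the factor $2$ from~\eqref{eq:old}. A round counter is needed there, and we obtain $\BBP^{\ac}(F)=O(t4^t)$ for $t=\NM(F)$. The construction of~\cite{AP21} with the same counter gives $O(8^t)$.

\paragraph{2. Programs that depend on the input.} We next consider a much more liberal model. Bob encodes $y$ as a string of $s$ bits. Alice, after seeing $x$, chooses any ordinary branching program of size $s$ to be run on that string. Let $\IBP(F)$ be the least $s$ that suffices. The obvious protocol sends both the current node and the address being read, so it again loses a factor~$2$. We show in Theorem~\ref{thm:ibp} that this factor can also be removed:
\[
\NM(F)=(1\pm o(1))\log\IBP(F).
\]
Here Bob encodes his string with a batch code, so that the address being read tells Alice which node she is at. Thus $\BBP$, $\GH$, $\IBP$ and $2^{\NM}$ all have the same exponent.

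As an application, consider disjointness of two $k$-element subsets of $[k^2]$. Klauck and Podder~\cite{KP14} proposed it as a candidate for a quadratic garden-hose lower bound. Arunachalam and Podder gave a protocol with $O(k^2)$ pipes and asked for a better one. We show that the answer is $k^{1+o(1)}$ (Corollary~\ref{cor:disj}).

\paragraph{3. Separating quantum and classical memoryless protocols.} The largest gap reported in~\cite{AP21} between $\NM$ and its quantum version $\QNM$ is a factor $2$. Let $\RNM$ be the version with private coins. We prove in Theorem~\ref{thm:shannon} that almost every $F$ satisfies
\[
\NM(F)=n-\log n\pm O(1),\qquad \RNM(F)=\frac n2\pm O(\log n),\qquad \QNM(F)=\frac n4\pm O(\log n),
\]
and that the upper bounds hold for every $F$. The quantum protocol on $m$ qubits takes $2^{O(m)}$ rounds in expectation. If the running time is unrestricted, the ratio $\NM/\QNM$ is even unbounded (Fact~\ref{fact:eq}).

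\subsection{Other related works}

Space-bounded communication was studied by Brody et al.~\cite{BCPSS13} and by Papakonstantinou, Scheder and Song~\cite{PSS14}. Quantum memoryless protocols appear in~\cite{AAKK17,CKL17}. Buhrman et al.~\cite{BFSS13} related garden-hose complexity to logarithmic space with local preprocessing, up to a polynomial.

Our tools are classical. We include proofs for completeness, and our contribution lies in applying them to memoryless protocols. The network in Lemma~\ref{lem:route} is that of Bene\v{s}~\cite{Ben64}, and its order-preserving form is essentially the edge-universal graph of Valiant~\cite{Val76}. Networks that realize non-injective maps were studied by Thompson~\cite{Tho78}. Lemma~\ref{lem:batch} is a Reed--Muller batch code in the sense of Ishai, Kushilevitz, Ostrovsky and Sahai~\cite{IKOS04}. Its use here resembles mass production in circuit complexity~\cite{Uhl74,HR24}. The single-qubit counter in Section~\ref{sec:quantum} is due to Aaronson and Drucker~\cite{AD11}. The lower bound in that section uses the sign-pattern counting method of Alon, Frankl and R\"odl~\cite{AFR85}.

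\subsection{Open questions and future directions}
\begin{enumerate}
\item We do not exhibit an explicit $F$ with $\NM(F)\ge c\log n$ for some $c>1$. By Corollary~\ref{cor:all}, this problem is equivalent to proving an $n^{1+\Omega(1)}$ lower bound on $\BBP$, or on $\IBP$.
\item Is $\BBP^{\ac}(F)\le 2^{(2-\varepsilon)\NM(F)+O(1)}$ for some $\varepsilon>0$?
\item Can the overhead in Theorem~\ref{thm:ibp} be made polylogarithmic?
\item Can $\NM(F)/\QNM(F)$ be unbounded when an $m$-qubit protocol is limited to $2^{O(m)}$ rounds?
\end{enumerate}

\paragraph{Organization.} Section~\ref{sec:prelim} contains the definitions. Section~\ref{sec:main} proves the main theorem and its tightness. Section~\ref{sec:ibp} treats input-dependent programs and the garden-hose application, and Section~\ref{sec:quantum} treats randomized and quantum protocols.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.} Logarithms are to base $2$, and $[m]=\{1,\dots,m\}$. The function $\EQ_n(x,y)$ is $1$ exactly when $x=y$. ``Almost every $F$'' means all but an $o(1)$ fraction of the $2^{4^n}$ functions on $\bits^n\times\bits^n$. The definitions below also apply to functions on any finite product $X\times Y$.

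\begin{definition}[Memoryless protocols~\cite{AP21}]
A $t$-bit protocol consists of maps $f_x,g_y:\bits^t\to\bits^t$. On input $(x,y)$ the messages are $m_1=f_x(0^t)$, $m_2=g_y(m_1)$, $m_3=f_x(m_2)$, and so on, one per round. The strings $1^{t-1}b$ with $b\in\bits$ are \emph{final}. The protocol stops at the first final message and outputs $b$. We let $\NM(F)$ be the least $t$ for which some protocol outputs $F(x,y)$ on every input.
\end{definition}

\begin{definition}[Bipartite branching programs]
A \emph{generalized program} is a directed graph with two sinks, labelled $0$ and $1$, and a start node that is not a sink. Every non-sink node is owned by Alice or by Bob. It selects one of its out-neighbours as an arbitrary function of its owner's input. The program computes $F$ if, on every $(x,y)$, the resulting walk from the start node reaches the sink $F(x,y)$. It is \emph{binary} if all out-degrees are at most $2$, and its size is its number of nodes.

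We let $\GBBP(F)$ and $\BBP(F)$ be the least sizes of a generalized and of a binary program for $F$. The superscript $\ac$ restricts the minimum to acyclic graphs.
\end{definition}

The first part of the next fact is from~\cite{AP21}. We repeat the argument to fix the constants.

\begin{fact}\label{fact:gbbp}
For every $F$ we have $\GBBP(F)<2^{\NM(F)+1}$ and $\NM(F)\le\lceil\log\GBBP(F)\rceil$. Moreover, a $t$-bit protocol for $F$ stops within some $R\le2^{t+1}$ rounds on all inputs, and then $\GBBP^{\ac}(F)\le R2^t+3$.
\end{fact}

\begin{proof}
Given a $t$-bit protocol, take a start node owned by Alice, two sinks, and one node for each pair (receiver, non-final message). Each node selects the node or sink that corresponds to its owner's reply, and the start node uses $f_x(0^t)$. The size is $3+2(2^t-2)<2^{t+1}$.

A terminating run never repeats such a pair, so it has at most $2^{t+1}$ rounds. For an acyclic program, use instead a node $(j,m)$ for each $1\le j<R$ and non-final $m$, meaning that the $j$th message was $m$. A non-final message in round $R$ occurs in no run, so we may direct such transitions to sink $0$.

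Conversely, take a program of size $s$ and let $t=\lceil\log s\rceil\ge2$. Name its nodes by distinct $t$-bit strings, giving the start node the name $0^t$ and sink $b$ the name $1^{t-1}b$. A player who receives the name of one of her own nodes replies with the name of the node it selects. She returns any other message unchanged.
\end{proof}

\paragraph{Garden-hose protocols.} The players share a number of pipes. Each joins some pairs of pipe ends on his or her own side, depending on the input, and Alice attaches a tap to one pipe. The output is the side on which the water spills, and $\GH(F)$ is the least number of pipes needed. We use only the following theorem, which rests on the reversible simulation of~\cite{LMT00} and whose proof~\cite{AP21} credits to Speelman.

\begin{theorem}[\cite{AP21}]\label{thm:gh}
For every non-constant $F$ we have $\GH(F)=\Theta(2^{\NM(F)})$.
\end{theorem}

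\section{Characterization in terms of bipartite branching programs}\label{sec:main}

\subsection{A routing network}

For $k\ge0$ and $m=2^k$ we define directed graphs $H_k$ and $H_k^+$, each with inputs $a_1,\dots,a_m$ and outputs $b_1,\dots,b_m$. The graph $H_0$ consists of $a_1$ and $b_1$ with no edge, and $H_0^+$ has the edge $a_1\to b_1$.

For $k\ge1$, take two disjoint copies of $H_{k-1}$, with terminals $a^c_j,b^c_j$ for $c\in\bits$. Add new vertices $a_i,b_i$ for $i\in[m]$, together with the edges
\[
a_i\to a^c_{\lceil i/2\rceil},\quad b^c_{\lceil i/2\rceil}\to b_i\quad(i\in[m],\ c\in\bits),\qquad a_{2j-1}\to b_{2j}\quad(j\in[m/2]).
\]
This is $H_k$, and $H^+_k$ is built from $H^+_{k-1}$ in the same way. By induction both graphs are acyclic, have $2m(k+1)$ vertices, and have out-degree at most $3$. Their inputs have no incoming edges and their outputs have no outgoing edges. We call a partial map $\pi$ on $[m]$ \emph{forward} if $\pi(i)>i$ throughout its domain.

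\begin{lemma}[after \cite{Ben64,Val76}]\label{lem:route}
Let $\pi$ be an injective partial map from $[m]$ to $[m]$.
\begin{enumerate}
\item The graph $H_k^+$ contains vertex-disjoint paths from $a_i$ to $b_{\pi(i)}$, for all $i$ in the domain of $\pi$. If $\pi$ is forward, then so does $H_k$.
\item If $H_k$ contains a path from $a_i$ to $b_j$, then $i<j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements are clear for $k=0$, and we use induction on $k$.

For the first, serve each request of the form $\pi(2j-1)=2j$ by its direct edge. For every other request, draw an edge between a left vertex $\lceil i/2\rceil$ and a right vertex $\lceil\pi(i)/2\rceil$. This bipartite multigraph has degrees at most $2$, so its edges split into two matchings. Each matching is an injective partial map on $[m/2]$. It is forward when $\pi$ is, because the only forward requests with $\lceil i/2\rceil=\lceil\pi(i)/2\rceil$ have already been served. Route one matching in each copy, and extend the paths to $a_i$ and $b_{\pi(i)}$.

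For the second, a path from $a_i$ to $b_j$ is either a direct edge or passes through a copy of $H_{k-1}$. In the former case $j=i+1$. In the latter case $\lceil i/2\rceil<\lceil j/2\rceil$ by induction.
\end{proof}

\subsection{From generalized programs to binary programs}

A set of disjoint paths can be encoded by one local choice at each vertex, and a bipartite program may compute these choices from a player's input for free. The remaining difficulty is that many nodes may select the same successor, whereas Lemma~\ref{lem:route} needs an injective map. We handle this by linking such nodes into a chain, of which only the last member is routed to the successor.

\begin{theorem}\label{thm:binary}
If $F$ has a generalized program of size $s$, then it has a binary program of size $O(s\log s)$. If the first program is acyclic, then so is the second.
\end{theorem}

\begin{proof}
Let the nodes be $v_1,\dots,v_s$, listed in topological order in the acyclic case. Choose $m=2^k$ with $2s\le m<4s$. Let $H=H_k$ in the acyclic case and $H=H_k^+$ otherwise.

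\emph{The graph.} Keep the nodes $v_i$, the start node and the sinks, but delete all old edges. Give each player a copy of $H$, all of whose vertices that player owns. For each copy add the edges
\[
b_{2j-1}\to v_j\quad(j\in[s]),\qquad b_{2i}\to a_{2i}\quad(i\in[s]),\qquad v_i\to a_{2i}\quad(v_i\text{ owned by that player}).
\]
Any non-sink vertex that still has no outgoing edge gets an edge to sink $0$.

\emph{The choices.} Fix Alice's input $x$. For $j\in[s]$, let $i_1<\dots<i_r$ be the indices of those nodes of hers that select $v_j$ on $x$ in the original program. If $r\ge1$, put
\[
\pi_x(2i_\ell)=2i_{\ell+1}\quad(1\le\ell<r),\qquad\pi_x(2i_r)=2j-1 .
\]
The lists for different $j$ are disjoint, so $\pi_x$ is well defined and injective. In the acyclic case $i_r<j$, so $\pi_x$ is forward.

Take the paths that Lemma~\ref{lem:route} provides for $\pi_x$ in Alice's copy. Each vertex of a path, other than the last, selects the next vertex of that path. This is consistent because the paths are disjoint. The outputs of $H$ and the non-sink nodes $v_i$ have only one outgoing edge, and all other vertices choose arbitrarily. These choices depend only on $x$. Bob's choices are defined from $y$ in the same way.

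\emph{Correctness.} A walk that leaves $v_{i_\ell}$ enters Alice's copy at $a_{2i_\ell}$. While $\ell<r$, it is carried to $b_{2i_{\ell+1}}$ and re-enters at $a_{2i_{\ell+1}}$. From $a_{2i_r}$ it is carried to $b_{2j-1}$, and then it moves to $v_j$. The same holds for Bob's nodes. So the new walk visits the nodes $v_i$ in the same order as the old walk, and it ends in the same sink.

\emph{Acyclicity.} Suppose $H=H_k$. Since $H_k$ is acyclic and no cycle contains a sink, a cycle would alternate between two kinds of segments. The first kind crosses a copy of $H_k$ from some $a_p$ to some $b_q$, and then $q>p$ by Lemma~\ref{lem:route}. The second kind is $b_{2i}\to a_{2i}$ or $b_{2j-1}\to v_j\to a_{2j}$, and it does not decrease the index. The index would therefore strictly increase around the cycle, which is impossible.

\emph{Size.} Replace each vertex of out-degree $3$ by two vertices of out-degree $2$ with the same owner. This creates no cycles, and the result has at most $s+8m(k+1)=O(s\log s)$ nodes.
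\end{proof}

The main theorem now follows.

\begin{theorem}\label{thm:main}
For every $F:\bits^n\times\bits^n\to\bits$, with $t=\NM(F)$,
\[
2^{t-1}<\BBP(F)\le O(t\,2^t).
\]
In particular, $\log\BBP(F)-\log\log\BBP(F)-O(1)\le\NM(F)\le\lceil\log\BBP(F)\rceil$.
\end{theorem}

\begin{proof}
Fact~\ref{fact:gbbp} gives $t\le\lceil\log\GBBP(F)\rceil\le\lceil\log\BBP(F)\rceil$, which is the lower bound on $\BBP(F)$. It also gives a generalized program of size less than $2^{t+1}$, and Theorem~\ref{thm:binary} turns this into a binary program of size $O(t2^t)$. Taking logarithms and using $t<\log\BBP(F)+1$ yields the last statement.
\end{proof}

The acyclic parts of Fact~\ref{fact:gbbp} and Theorem~\ref{thm:binary} combine in the same way.

\begin{corollary}
If $F$ has a $t$-bit protocol with at most $R$ rounds, then $\BBP^{\ac}(F)=O(Rt2^t)$. In particular, $\BBP^{\ac}(F)=O(t4^t)$ for $t=\NM(F)$.
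\end{corollary}

\subsection{Tightness}

We begin with a protocol that works for every function.

\begin{fact}\label{fact:block}
Let $F:X\times Y\to\bits$ and $b\ge1$, with $|Y|\le b2^b$. Then $\GBBP^{\ac}(F)\le2^{b+2}$ and $\NM(F)\le b+2$. In particular, every $F$ on $n$-bit inputs has $\GBBP^{\ac}(F)\le16\cdot2^n/n$ and $\NM(F)\le n-\log n+4$.
\end{fact}

\begin{proof}
Split $Y$ into at most $2^b$ blocks of size at most $b$. The start node is Bob's and selects a node naming the block of $y$. That node is Alice's and selects a node naming the $b$-bit list of values of $F(x,\cdot)$ on the block. The latter node is Bob's and selects the correct sink. There are at most $2^{b+1}+3\le2^{b+2}$ nodes, and Fact~\ref{fact:gbbp} bounds $\NM(F)$. For $n$-bit inputs take $b=\lceil n-\log n\rceil+1$, which is at least $n/2$.
\end{proof}

Let $\mathsf{Index}_K(x,i)=x_i$ for $x\in\bits^K$ and $i\in[K]$.

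\begin{theorem}\label{thm:tight}
Write $t=\NM(F)$ and $s=\GBBP^{\ac}(F)$.
\begin{enumerate}
\item For $F=\mathsf{Index}_K$ with $K=b2^b$, and also for almost every $F$, we have $\BBP(F)=\Omega(t2^t)$ and $\BBP(F)=\Omega(s\log s)$.
\item For $F=\EQ_n$ we have $t\ge\log n-1$ and $\BBP^{\ac}(F)=O(2^t)$.
\end{enumerate}
Hence Theorem~\ref{thm:main}, and both versions of Theorem~\ref{thm:binary}, are optimal up to constant factors in size.
\end{theorem}

\begin{proof}
For $\mathsf{Index}_K$, distinct strings $x$ must induce distinct choices at Alice's nodes. A binary program therefore has at least $K$ nodes. By Fact~\ref{fact:block}, both $t2^t$ and $s\log s$ are at most $(b+2)2^{b+2}\le12K$.

For general $F$, Fact~\ref{fact:block} shows that $t2^t$ and $s\log s$ are $O(2^n)$. A node of a binary program of size $S$ is described by its owner, two successors and a Boolean function on $\bits^n$. So at most $(2S^22^{2^n})^S$ functions have $\BBP(F)\le S$. For $S=2^{n-1}$ this number is $2^{(1/2+o(1))4^n}$, which proves the first part.

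For $\EQ_n$, comparing the inputs bit by bit gives an acyclic binary program of size $3n+2$. For the lower bound we follow the idea of~\cite{KP14} of recording which messages are used. Let $U_x$ and $V_x$ be the sets of messages sent by Alice and by Bob on input $(x,x)$. Suppose that $(U_x,V_x)=(U_y,V_y)=(U,V)$ for some $x\ne y$. Then $f_x(0^t)\in U$, the map $g_y$ sends non-final members of $U$ into $V$, and $f_x$ sends non-final members of $V$ into $U$. So the run on $(x,y)$ stays inside $U\cup V$. This set does not contain $1^{t-1}0$, which contradicts correctness. The $2^n$ pairs $(U_x,V_x)$ are therefore distinct, and $2^{t+1}\ge n$.
\end{proof}

\section{Characterization in terms of input-dependent programs}\label{sec:ibp}

In a bipartite program the graph is fixed before the inputs are seen. We now drop this requirement for Alice. An \emph{ordinary} branching program on variables $z_1,\dots,z_s$ has a start node and two sinks. Each non-sink node reads one variable and has a $0$-successor and a $1$-successor. Cycles are allowed.

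\begin{definition}[Input-dependent branching programs]
We let $\IBP(F)$ be the least $s\ge4$ for which there are a map $\beta:Y\to\bits^s$ and ordinary branching programs $P_x$ ($x\in X$), each with at most $s$ nodes, such that $P_x$ on input $\beta(y)$ reaches the sink $F(x,y)$ for all $x,y$.
\end{definition}

We have $\IBP(F)\le\max\{4,\BBP(F)\}$. Indeed, given a binary program, let $\beta(y)$ list the choices at Bob's nodes, and obtain $P_x$ by hard-wiring the choices at Alice's nodes.

\subsection{Simulation by memoryless protocols}

Many nodes of $P_x$ may read the same variable, and Bob does not know which variables are popular. The following code lets Alice give every node its own private set of addresses.

\begin{lemma}[after \cite{IKOS04}]\label{lem:batch}
For every $s\ge4$ there are $N\le s\cdot2^{O(\sqrt{\log s\log\log s})}$ and a map $C:\bits^s\to\bits^N$ with the following property. For all $i_1,\dots,i_s\in[s]$, not necessarily distinct, there are pairwise disjoint nonempty sets $R_1,\dots,R_s\subseteq[N]$ such that
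\[
z_{i_j}=\bigoplus_{p\in R_j}C(z)_p\qquad\text{for all }j\in[s]\text{ and }z\in\bits^s .
\]
\end{lemma}

\begin{proof}
Put $d=2+\lceil\sqrt{\log s/\log\log s}\,\rceil$ and $h=\lceil s^{1/(d-2)}\rceil$, and let $q$ be a power of $2$ with $dh\le q<2dh$. Fix a set $G\subseteq\F_q$ of size $h$ and distinct points $u_1,\dots,u_s\in G^d$. By interpolation, each $z$ has a polynomial $p_z$ on $\F_q^d$ with individual degrees below $h$ and $p_z(u_i)=z_i$ for all $i$. Its total degree is at most $d(h-1)\le q-2$. Fix an additive map $\tau:\F_q\to\F_2$ with $\tau(1)=1$, and let $C(z)$ list $\tau(p_z(u))$ for all $u\in\F_q^d$. Then $N=q^d\le(4d)^ds^{d/(d-2)}$, so
\[
\log N\le\log s+\frac{2\log s}{d-2}+d\log(4d)=\log s+O(\sqrt{\log s\log\log s}).
\]

Since $\sum_{\lambda\in\F_q}\lambda^e=0$ for $0\le e\le q-2$, the values of $p_z$ on any line sum to zero. Hence $z_i$ is the parity of $C(z)$ over $L\setminus\{u_i\}$, for every line $L$ through $u_i$. For fixed $i$ these punctured lines are pairwise disjoint, and there are at least $q^{d-1}\ge qh^{d-2}\ge qs$ of them. Now choose $R_1,R_2,\dots$ in turn, each a punctured line through the requested point. At every step fewer than $qs$ points have been used, so some punctured line avoids all of them.
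\end{proof}

\begin{theorem}\label{thm:ibp}
For every $F$, with $s=\IBP(F)$,
\[
\log s-\log\log s-O(1)\ \le\ \NM(F)\ \le\ \log s+O\big(\sqrt{\log s\log\log s}\big).
\]
\end{theorem}

\begin{proof}
The first inequality follows from $\IBP(F)\le\max\{4,\BBP(F)\}$ and Theorem~\ref{thm:main}. For the second, take $C$ and $N$ from Lemma~\ref{lem:batch}. By Fact~\ref{fact:gbbp} it suffices to build a generalized program of size $4N+3$.

Its nodes are the two sinks, a start node owned by Alice, and nodes $(A,p,c)$ and $(B,p,c)$ for $p\in[N]$ and $c\in\bits$, owned by Alice and Bob respectively. The bit $c$ is a running parity. Bob's node $(B,p,c)$ selects $(A,p,\,c\oplus C(\beta(y))_p)$.

Given $x$, Alice uses Lemma~\ref{lem:batch} to assign disjoint sets $R_v$ to the non-sink nodes $v$ of $P_x$, so that $R_v$ recovers the variable read at $v$. Define $\mathrm{entry}(v)=(B,\min R_v,0)$ for such $v$. If $v$ is a sink of $P_x$, let $\mathrm{entry}(v)$ be the sink with the same label. The start node selects the entry of the start node of $P_x$. At $(A,p,c)$ Alice finds the node $v$ with $p\in R_v$, which is unique by disjointness, and proceeds as follows.
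\begin{itemize}
\item If $p<\max R_v$, she selects $(B,p',c)$, where $p'$ is the next element of $R_v$.
\item If $p=\max R_v$, she selects $\mathrm{entry}(w)$, where $w$ is the $c$-successor of $v$.
\item If there is no such $v$, she selects sink $0$. This case never arises on the walk.
\end{itemize}
From $\mathrm{entry}(v)$ the walk runs through $R_v$ and accumulates the parity of $C(\beta(y))$ over this set. That parity is the bit of $\beta(y)$ read at $v$. The walk then moves to the entry of the correct successor of $v$. It therefore follows the computation of $P_x$ on $\beta(y)$ and ends in the sink $F(x,y)$.
\end{proof}

Combining Theorems~\ref{thm:gh}, \ref{thm:main} and~\ref{thm:ibp} gives the following.

\begin{corollary}\label{cor:all}
Along any family of functions with $\NM(F)\to\infty$, each of $\log\BBP(F)$, $\log\GH(F)$ and $\log\IBP(F)$ equals $(1\pm o(1))\NM(F)$.
\end{corollary}

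\subsection{Disjointness with a large universe}

In $\DISJ_{k,u}$ the players hold sets $A,B\subseteq[u]$ of size at most $k$, and the output is $1$ exactly when $A\cap B=\emptyset$.

\begin{corollary}\label{cor:disj}
If $2k\le u\le k^{O(1)}$, then $\GH(\DISJ_{k,u})=k^{1+o(1)}$.
\end{corollary}

\begin{proof}
Bob stores $B$ in a multiple-choice hash table, as in~\cite{FPSS05}. Let $r=\lceil\log(8uk)\rceil$, and choose $h_1,\dots,h_r:[u]\to[2k]$ uniformly and independently. The probability that, for some $j\le k$, some $j$ elements have all their hash values in a set of at most $j$ cells is at most
\[
\sum_{j=1}^ku^j(2k)^j\Big(\frac j{2k}\Big)^{rj}\le\sum_{j\ge1}(2uk\,2^{-r})^j<1 .
\]
Fix functions for which this does not happen. By Hall's theorem, every $B$ can be placed in $2k$ cells, one element per cell, so that each $e\in B$ lies in one of the cells $h_1(e),\dots,h_r(e)$. Let $\beta(B)$ be this table, with $w=\lceil\log(u+1)\rceil$ bits per cell and with $0$ marking an empty cell.

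For each $e\in A$ and $i\in[r]$, the program $P_A$ has a chain of $w$ nodes that compares cell $h_i(e)$ with $e$. A complete match leads to sink $0$. A mismatch leads to the next chain, or to sink $1$ after the last chain. Thus $\IBP(\DISJ_{k,u})=O(krw)=O(k\log^2k)$, and Theorems~\ref{thm:ibp} and~\ref{thm:gh} give the upper bound.

For the lower bound, let $x,y\in\bits^k$. The sets $\{2i-x_i:i\in[k]\}$ and $\{2i-1+y_i:i\in[k]\}$ are disjoint exactly when $x=y$. Theorems~\ref{thm:tight} and~\ref{thm:gh} now give $\GH(\DISJ_{k,u})=\Omega(k)$.
\end{proof}

The version in~\cite{AP21} also rejects when a player's own list contains a repetition. The same bound holds for it: Alice checks her list when choosing her program, and Bob adds one flag bit to his table.

\section{Separations between memoryless communication models}\label{sec:quantum}

In a \emph{quantum} memoryless protocol the register consists of $m$ qubits, initially $\ket{0^m}$. Starting with Alice, the players alternately apply to it a quantum instrument that depends only on their own input and has outcomes $0$, $1$ and $\perp$. Equivalently, as in~\cite{AP21}, they apply a unitary and a measurement to the register and a fresh workspace, and then discard the workspace. On outcome $\perp$ the register is passed on. Any other outcome ends the protocol and is its output.

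We let $\QNM(F)$ be the least $m$ for which some protocol outputs $F(x,y)$ with probability at least $2/3$ on every input. As in~\cite{AP21}, the number of rounds is not restricted. We define $\RNM(F)$ in the same way, with $m$ classical bits and fresh private coins in each round.

\begin{theorem}\label{thm:shannon}
Every $F:\bits^n\times\bits^n\to\bits$ satisfies
\[
\NM(F)\le n-\log n+4,\qquad\RNM(F)\le\lceil n/2\rceil+2,\qquad\QNM(F)\le\lceil n/4\rceil+3 .
\]
Almost every $F$ satisfies
\[
\NM(F)>n-\log n-2,\qquad\RNM(F)>\frac{n-\log n-5}2,\qquad\QNM(F)>\frac{n-\log n-5}4 .
\]
\end{theorem}

\begin{proof}
We prove the bounds one at a time.

\emph{Deterministic protocols.} The upper bound is Fact~\ref{fact:block}. The lower bound is the counting argument of~\cite{AP21}: there are $2^{t2^{t+n+1}}$ protocols with $t$ bits, and this is at most $2^{4^n/2}$ when $t\le n-\log n-2$.

In the next two protocols, one position of the register is a flag that is initially $0$. Alice never changes it. When Bob sees flag $0$, he sets it to $1$ and writes his first query. This has the effect of letting Bob speak first.

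\emph{Randomized upper bound.} Write $y=y'y''$ with $|y'|=\lceil n/2\rceil$. Bob sends $y'$. Alice picks a uniform $w\in\bits^{\lfloor n/2\rfloor}$ and replies with $(w,F(x,y'w))$. If $w=y''$, Bob outputs the last bit, and otherwise he sends $y'$ again. The output is correct with probability $1$.

\emph{Quantum upper bound.} The idea is to put one half of $y$ into the state that Bob prepares and the other half into the measurement he makes on Alice's reply. This yields a coin with a tiny bias towards the answer, and one more qubit amplifies that bias.

Let $k=\lceil n/4\rceil+1$, and let $\mathcal P$ be the set of non-identity Pauli strings on $k$ qubits. Put $M=|\mathcal P|^2=(4^k-1)^2\ge2^n$, and fix an injection $y\mapsto(P_y,Q_y)\in\mathcal P^2$. Define $a_x(P_y,Q_y)=(-1)^{F(x,y)}$, and let $a_x=1$ on all other pairs. For $P\in\mathcal P$ and $\eta=\pm1$, the matrix $\rho(P,\eta)=(I+\eta P)/2^k$ is a quantum state. Measuring $P'\in\mathcal P$ on it gives a $\pm1$ outcome whose mean is $\eta$ if $P'=P$ and $0$ otherwise.

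The register consists of the flag, $k$ data qubits and a counter qubit. The counter is always in a state $\cos(\phi/2)\ket0+\sin(\phi/2)\ket1$, with $\phi=0$ initially. Let $\gamma=1/(4M^2)$, and let $\theta\in(0,\pi/2)$ satisfy $\sin\theta=1/(4M)$. The players repeat the following steps.
\begin{enumerate}
\item Bob resets the data qubits to $\rho(P_y,1)$ and sends the register.
\item Alice picks $(P,Q)\in\mathcal P^2$ uniformly and measures $P$ on the data, with outcome $\eta$. She resets the data to $\rho(Q,\eta\,a_x(P,Q))$ and sends the register back.
\item Bob measures $Q_y$ on the data, with outcome $\sigma$, and rotates the counter so that $\phi$ becomes $\phi+\sigma\theta$. With probability $\gamma$ he then measures the Pauli operator $X$ on the counter, and outputs $0$ on outcome $+1$ and $1$ on outcome $-1$. Otherwise he returns to step~1.
\end{enumerate}

Let $a=(-1)^{F(x,y)}$. The successive values of $\sigma$ are independent and identically distributed. Only the choice $(P,Q)=(P_y,Q_y)$ contributes to their mean, so $\E\sigma=a/M$. Hence
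\[
\zeta:=\E e^{i\sigma\theta}=\cos\theta+ia\gamma .
\]
The number of iterations is geometric with parameter $\gamma$ and is independent of the values $\sigma$. The final measurement therefore has mean
\[
\E\sin\phi=\operatorname{Im}\sum_{T\ge1}\gamma(1-\gamma)^{T-1}\zeta^T=\operatorname{Im}\frac{\gamma\zeta}{1-(1-\gamma)\zeta}=\frac{a\gamma^2}{|1-(1-\gamma)\zeta|^2}.
\]
We have $1-\cos\theta\le\sin^2\theta=\gamma/4$. So the real part of $1-(1-\gamma)\zeta$ lies in $[0,5\gamma/4]$, and its imaginary part has absolute value at most $\gamma$. This gives $a\,\E\sin\phi\ge16/41$, and the output is correct with probability at least $\frac12(1+\frac{16}{41})>\frac23$. The protocol uses $k+2$ qubits and $O(M^2)=2^{O(k)}$ rounds in expectation.

\emph{Randomized and quantum lower bounds.} The states of the register lie in a real vector space of dimension $D$, where $D=2^m$ for bits and $D=4^m$ for qubits. Let $v$ be the initial state. Let $A_x$ and $B_y$ be the $D\times D$ matrices of the two players' maps for outcome $\perp$. Let $\mu_x$ and $\nu_y$ be the row vectors that give their probabilities of outcome $1$. The protocol outputs $1$ with probability
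\[
\sum_{j\ge0}(\mu_x+\nu_yA_x)(B_yA_x)^jv ,
\]
and every term of this series is nonnegative. Multiply the $j$th term by $\lambda^j$. There are finitely many inputs, so we can fix $\lambda\in(0,1)$ such that the new sum exceeds $1/2$ whenever $F(x,y)=1$. It is at most $1/3$ whenever $F(x,y)=0$.

The map $B_yA_x$ does not increase the $\ell_1$ norm (in the quantum case, the trace norm), so its eigenvalues have modulus at most $1$. Hence $L=I-\lambda B_yA_x$ has positive determinant, and the new sum equals $(\mu_x+\nu_yA_x)L^{-1}v$. It follows that
\[
2(\mu_x+\nu_yA_x)\operatorname{adj}(L)\,v-\det L
\]
is positive when $F(x,y)=1$ and negative when $F(x,y)=0$. These expressions are $4^n$ fixed polynomials of degree at most $2D$ in the entries of all the $A_x$, $\lambda B_y$, $\mu_x$ and $\nu_y$. There are at most $\ell=2^{n+2}D^2$ such entries.

Warren's theorem~\cite{War68} states that $r\ge\ell$ real polynomials of degree at most $\delta$ in $\ell$ variables take at most $(4e\delta r/\ell)^\ell$ sign patterns in $\{+,-\}^r$. Suppose that $D^2\le2^n/(32n)$, so that $\ell\le4^n/(8n)$. Then the number of functions computed with this register size is at most
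\[
(2e\,2^n/D)^\ell\le2^{(n+3)4^n/(8n)}\le2^{4^n/2}.
\]
Summing over the at most $n$ relevant values of $m$, we find that almost every $F$ needs $D^2>2^n/(32n)$. Substituting $D=2^m$ and $D=4^m$ gives the two bounds.
\end{proof}

Finally, very long protocols give an unbounded ratio. The next protocol is in the style of the quantum automata of Ambainis and Watrous~\cite{AW02}.

\begin{fact}\label{fact:eq}
$\QNM(\EQ_n)=O(1)$, whereas $\NM(\EQ_n)\ge\log n-1$.
\end{fact}

\begin{proof}
The lower bound is part of Theorem~\ref{thm:tight}. View the inputs as integers in $\{0,\dots,2^n-1\}$, and put $\ket{\psi_x}=\cos(\pi x/2^n)\ket0+\sin(\pi x/2^n)\ket1$. Alice always sends $\ket{\psi_x}$. Bob measures it in an orthonormal basis containing $\ket{\psi_y}$, and he outputs $0$ if he sees the other basis vector. Otherwise he outputs $1$ with probability $4^{-n}$ and continues with the remaining probability.

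If $x=y$, the output is $1$ with probability $1$. If $x\ne y$, each of Bob's turns outputs $0$ with probability at least $\sin^2(\pi/2^n)\ge4\cdot4^{-n}$ and outputs $1$ with probability at most $4^{-n}$. The error is then at most $1/5$.
\end{proof}

Fact~\ref{fact:eq} conflicts with the bound $\QNM(\EQ_n)=\Omega(\log n)$ stated in~\cite{AP21}. The argument given there rounds the entries of the players' unitaries to $\mathrm{poly}(m)$ bits. Rounding errors accumulate over the rounds, so that argument requires a bound on the running time, which the definition does not impose. The lower bounds of Theorem~\ref{thm:shannon} need no such assumption.

\end{document}
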